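\documentstyle[aps]{revtex}
\begin{document}
\draft

\title{\bf Instability of Planar Tensile Cracks in Weakly Heterogeneous
Media at All Velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability of a tensile crack front in a plane of weakly random
toughness is analyzed at all velocities below the Rayleigh speed $c$. To
leading order in the randomness, the growth rate of long crack-front waves
is reduced to a single integral. For isotropic disorder, with a specified
weak damping of short waves, the effective toughness is independent of the
form of the correlations. It is proved to decrease strictly from $v=0$ to
$v=c$ for every Poisson ratio $0\le\nu<1/2$. The instability previously
found for slow cracks thus occurs at every velocity. Close to $c$ it is
shown to occur for generic anisotropic disorder as well.
\end{abstract}

The motion of a straight crack through a uniform solid is well
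understood \cite{freund}, but much less is known about whether a crack
front stays straight when the toughness varies from place to place. The
question is delicate because the uniform problem is marginal: a planar
tensile front carries undamped waves \cite{rf,willis,morrissey}. Ramanathan
and Fisher \cite{rf} showed that these waves grow if the effective
toughness $\tilde\Gamma(v)$ decreases with velocity, and that weak disorder
makes it do so when $v\ll c$. They reported that the sign can reverse at
high velocities, and suggested that a crack might jump to a stable fast
branch.

The nonlinear response of a moving front has since been developed
\cite{higher}, most explicitly by Kolvin and Adda-Bedia \cite{ka1}, who
obtained the energy release rate to second order. They went on to evaluate
the mean dissipation and mean velocity numerically for a rate-dependent
random toughness \cite{ka2}. For weak rate dependence, the dissipation fell
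with speed. That work did not treat the stability of long waves, which
involves the third order, and to our knowledge stability has been
determined only for slow cracks.

In this paper we determine it over the whole range $0<v<c$. We first write
the energy release rate in a form valid to all orders, and use it to show
that the growth of long waves is governed by $d\tilde\Gamma/dv$ at any
velocity. We then calculate $\tilde\Gamma$ and prove that for isotropic
disorder it {\it always} decreases, so that there is no stable branch. As
in Refs.~\cite{rf,ka1,ka2}, the expansions are formal perturbation series.
The inequalities for their leading coefficient are proved.

We take an isotropic solid with $0\le\nu<1/2$ and with longitudinal,
transverse and Rayleigh speeds $a$, $b$ and $c=1$. The crack occupies the
part $x<F(z,t)=vt+f(z,t)$ of the plane $y=0$, with $v$ its mean velocity.
The energy release rate $G$ obeys
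\begin{equation}
G=\Gamma_0\left[1+\gamma(F,z)-\eta(v_\perp)\,\partial_\ell^2v_\perp\right],
\qquad \eta(v)=\eta_0(1-v^2)^{-j/2},
\label{model}
\end{equation}
where $v_\perp$ is the normal velocity and $\ell$ the arc length. Some
damping is needed for a steady state, since the disorder drives short front
waves resonantly. Ref.~\cite{rf} used sound attenuation; we use the small
viscosity $\eta$, which gives a definite nonlinear model. We expand first
in $\gamma$, then in the wavevector of the long wave, and finally let
$\eta_0\to0$. The exponent $j$ survives this limit. A constant viscosity
has $j=0$. The value $j=1$, as we shall see, gives absorbed front waves the
same weight as emitted Rayleigh waves.

The random field $\gamma$ has zero mean. Its spectrum $\Upsilon(q,k)$ is
taken to be smooth, even in $k$, and supported in an annulus around the
origin. The direction of $(q,k)$ makes an acute angle $\theta$ with the $x$
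axis, and we write the variance per unit angle as
$\frac2\pi\langle\gamma^2\rangle\rho(\sin^2\theta)$. Isotropic disorder has
$\rho=1$.

The effective toughness is the energy release rate $\tilde G$ of the
coarse-grained front that is needed to sustain the velocity $v$. We write
it as $\tilde\Gamma=\Gamma_0[1+\langle\gamma^2\rangle{\cal F}(v)]$. Our main
result is that for isotropic disorder and $j=1$,
\begin{equation}
\frac{d{\cal F}}{dv}\le-\frac{1}{20\pi\sqrt{c^2-v^2}}
\qquad\hbox{for all }0<v<c .
\label{main}
\end{equation}
For $v\le0.4c$ the same bound holds for every $j\le1$. In addition, for any
$j$ and any $\rho$,
\begin{equation}
{\cal F}(0)=\rho(0),\qquad {\cal F}(c)=0,\qquad
\lim_{v\to c}\sqrt{c^2-v^2}\,\frac{d{\cal F}}{dv}=-\frac{\rho(1)}{\pi}.
\label{ends}
\end{equation}

We begin with the elasticity. On the crack plane, a mode with wavenumber
$Q$ and laboratory frequency $\Omega$ has $\sigma_{yy}=-{\cal K}u_y$, with
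${\cal K}\propto Q\,R(\Omega^2/Q^2)$ and \cite{freund}
\[
R(W)=\frac{4\sqrt{1-W/a^2}\sqrt{1-W/b^2}-(2-W/b^2)^2}{W\sqrt{1-W/a^2}} .
\]
The only zero of $R$ is at $W=1$. Just above the real axis its phase is
$-\pi$ for $1<W<b^2$, $-\pi+\frac\pi2\Theta$ for $b^2<W<a^2$, and
$-\frac\pi2$ beyond, where
\[
\Theta(W)=\frac2\pi\arctan
\frac{4\sqrt{1-W/a^2}\sqrt{W/b^2-1}}{(2-W/b^2)^2}.
\]
Cauchy's theorem then gives
$\ln{\cal K}=\frac12{\cal E}[\ln(Q^2-\Omega^2/W)]+{\rm const}$, where for
any function $g(W)$
\begin{equation}
{\cal E}[g]=2g(1)-L[g],\qquad
L[g]=g(a^2)-\int_{b^2}^{a^2}\Theta\,g'\,dW .
\end{equation}

The logarithmic derivative of $\tan(\pi\Theta/2)$ is
$\frac{1}{2(W-b^2)}-\frac{1}{2(a^2-W)}+\frac{2}{2b^2-W}$, and $a^2\ge2b^2$.
Thus $\Theta$ rises from 0 to 1 at $W=2b^2$ and falls thereafter. Also
$R(11b^2/12)<0$, so that $b^2>B\equiv12/11$. Slicing $\Theta$ into its
level sets, we see that $L[g]$ is an average of
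\begin{equation}
g(W_1)-g(W_2)+g(W_3),\qquad B\le W_1\le W_2\le W_3,\quad W_2\ge2B .
\label{slice}
\end{equation}
Our estimates use nothing else about the material. Two consequences will be
needed often:

(i) If $g$ is monotonic for $W\ge B$, then $L[g]$ lies between $g(B)$ and
$g(\infty)$.

(ii) If $g\ge0$ has a single maximum, then $|L[g]|\le\max g$.

Now pass to the moving frame, and set $V=v^2$ and $\epsilon=1-V$. For a
mode $e^{\xi x+ikz-i\omega t}$, the expression $Q^2-\Omega^2/W$ vanishes at
$\xi_\pm=i\beta\pm\kappa$, where
\[
\beta=\frac{v\omega}{W-V},\qquad
\kappa=\frac{\sqrt W\sqrt{(W-V)k^2-\omega^2}}{W-V},
\]
with $\omega\to\omega+i0$. The Wiener-Hopf factors of ${\cal K}$ define
operators acting on functions of $(z,t)$, with symbols
\begin{equation}
\Lambda^\pm=\exp\left\{\mp\frac12{\cal E}[\ln(1-\xi_\pm/\xi)]\right\}
=1+\frac{\lambda_1^\pm}{\xi}+\frac{\lambda_2^\pm}{\xi^2}+\cdots .
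\end{equation}

At each order in $f$, the opening vanishes for $x>0$ and the traction for
$x<0$. By Liouville's theorem their transforms are those of the straight
crack multiplied by $\Lambda^+C^+$ and $\Lambda^-C^-$ respectively, where
$C^\pm(\xi;z,t)$ are polynomials in $\xi$. The far field fixes
$C^\pm(0;z,t)=1$. Moving the origin to the actual front multiplies a
transform by $e^{\xi f}$, after which nothing more singular than the usual
square root may remain. Hence
\begin{equation}
e^{\xi f}\Lambda^\pm C^\pm=\alpha^\pm\equiv
\alpha_0^\pm+\alpha_1^\pm/\xi+\cdots,\qquad
G=\tilde G\,\alpha_0^+\alpha_0^- .
\label{all}
\end{equation}
The last equality holds because $G$ is proportional to the product of the
opening and stress amplitudes. This product does not depend on whether
distance from the front is measured along $x$ or along the normal.

Equation (\ref{all}) is a compact version of the expansions of
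Refs.~\cite{higher,ka1}, resembling the Birkhoff factorization of soliton
theory \cite{sw}. At each order, cancelling the positive powers of $\xi$
determines $C$ uniquely. For either sign,
\[
\alpha_0=1-\lambda_1f+\lambda_1(f\lambda_1f)
+\frac12(\lambda_2-\lambda_1^2)f^2-f\lambda_2f+O(f^3).
\]
Here $\lambda_1^\pm=\frac12(P\pm i{\cal E}[\beta])$ with
$P={\cal E}[\kappa]$, and
$\lambda_2^\pm=\frac12(\lambda_1^\pm)^2\pm\frac14{\cal E}[\xi_\pm^2]$. The
linear part of $G/\tilde G$ is therefore $-Pf$, as in Ref.~\cite{rf}. The
quadratic part agrees with Ref.~\cite{ka1}. Its mean,
$\langle\lambda_1^+f\,\lambda_1^-f-f(\lambda_2^++\lambda_2^-)f\rangle$, is
the integral of the spectrum of $f$ against
\begin{equation}
\frac12({\rm Im}\,P)^2+{\rm Im}\,{\cal E}[\beta\kappa].
\label{mean}
\end{equation}

We next derive the equation for long waves, which was motivated in
Ref.~\cite{rf} by coarse-graining. Suppose first that $\gamma$ consists of
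finitely many Fourier modes. For a mean front $x_0=vt+\vartheta z$,
perturbation theory gives a steady solution $F=x_0+\phi(x_0,z)$ provided
that $\tilde G=\tilde\Gamma(v,\vartheta)$.

Perturb the solution with $\vartheta=0$ by
$\delta F=e^{ikz-i\omega t}\psi(x_0,z)$, where $\psi$ has unit mean and
${\bf K}=(k,\omega)$ is small. Write $\delta C$ and $\delta\alpha$ as the
same exponential times $\hat C$ and $\hat\alpha$. Then Eq.~(\ref{all})
gives
\begin{equation}
e^{-\xi f}\hat\alpha=\xi\psi\,\Lambda C+\Lambda^{\bf K}\hat C,
\qquad \hat C=O(\xi),
\end{equation}
where $\Lambda^{\bf K}$ has its arguments shifted by ${\bf K}$. At
${\bf K}=0$ the solution is a translation in time, with
$\psi=1+\partial_{x_0}\phi$ and $\hat C=(\partial_{x_0}-\xi)C$. At first
order in ${\bf K}$ there is thus a source
$(\Lambda^{\bf K}-\Lambda)(\partial_{x_0}-\xi)C$, which has two parts.

On the mean of $C$ we have
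$\Lambda^{\bf K}-\Lambda\approx\lambda_1({\bf K})/\xi$, and the source is
$-\lambda_1({\bf K})\langle C\rangle$. Its positive powers of $\xi$ can be
absorbed in $\hat C$. The remaining constant changes the normalization of
$C$, and hence of $\alpha$. The two signs together are equivalent to
$\delta\ln\tilde G=-P({\bf K})$.

On a mode $e^{iq'x_0+ik'z}$ of $C$, the source is
$(iq'-\xi)({\bf K}\cdot\nabla\Lambda)C$. Compare this with varying the
steady solution by $\delta v=-i\omega$ and $\delta\vartheta=ik$. That
variation moves the wavevector and frequency ${\bf K}'$ of the mode by
$iq'{\bf K}$. It also replaces ${\bf K}'$ by ${\bf K}'-\xi{\bf K}$ in
$Q^2-\Omega^2/W$, and so moves the roots by
$-\xi_\pm{\bf K}\cdot\nabla\xi_\pm$. The resulting change is
\[
\delta\Lambda=(iq'-\xi)\,{\bf K}\cdot\nabla\Lambda
+({\bf K}\cdot\nabla\lambda_1)\,\Lambda .
\]
The last term can be absorbed in $\hat C$, since this mode of $C$ is
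$O(\xi)$. The two sources are therefore the same. The right side of
Eq.~(\ref{model}) is local, and by the chain rule it too changes as under
this variation.

The first-order problem is thus the linearization of the steady one, and
it is solvable when
$-P=(-i\omega\partial_v+ik\partial_\vartheta)\ln\tilde\Gamma$. At order
$\langle\gamma^2\rangle$ each pair of modes contributes separately, so we
may integrate against $\Upsilon$. For $\eta_0>0$ no denominator vanishes on
the annulus, and the symbols are continuous with integrable gradients. The
remainder is then $o({\bf K})$ after integration. The tilt term vanishes by
symmetry. Restoring the bare viscosity, we obtain
\begin{equation}
P(k,\omega)-i\omega(A+\eta k^2)=0,\qquad
A=\langle\gamma^2\rangle\,d{\cal F}/dv .
\label{disp}
\end{equation}

To locate the roots, define
\[
X=V+\frac{\omega^2}{k^2},\qquad s=\sqrt{X-V},\qquad
r=\frac{\epsilon}{W-V},\qquad \tau=1-r .
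\]
Then $P=|k|p/\epsilon$ with $p(X,V)={\cal E}[r\sqrt{W(W-X)}]$. Subscripts
$V$ will denote derivatives at fixed $X$; note that
$\epsilon r_V=-r\tau$. Above the Rayleigh threshold, $X>1$, and for
$\omega>0$, we have $p=M-iN$ with
\[
M=-L[r\bar h],\qquad N=2\zeta-L[rh].
\]
Here $\zeta=\sqrt{X-1}$, $h=\sqrt{W(X-W)_+}$, $\bar h=\sqrt{W(W-X)_+}$, and
the subscript $+$ means the positive part.

The logarithmic derivative of $\sqrt{W|W-X|}/(W-V)$ is
\[
\frac{W(X-2V)+VX}{2W(W-X)(W-V)} .
\]
Hence $rh$ decreases with $W$, while $r\bar h$ increases if $X\ge2V$ and
otherwise has a single maximum. Let $r_0=\epsilon/(B-V)$ and
$n=2-r_0\sqrt B$, which exceeds 1 and increases with $V$. Rules (i) and
(ii), with $\bar h$ bounded by its value at $X=1$, give
\begin{equation}
N\ge n\zeta,\qquad N_2\equiv N+\epsilon N_V=2\zeta-L[r^2h]\ge n\zeta,
\qquad M^2\le\epsilon n^2\chi ,
\label{basic}
\end{equation}
where $\chi=\epsilon/n^2$ for $V\le\frac12$ and $\chi=1/(4Vn^2)$ for
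$V\ge\frac12$.

With $p_0=p(0,V)$, Cauchy's theorem gives
$p=p_0-\frac X\pi\int_1^\infty\frac{N(X')dX'}{X'(X'-X)}$. Since $N>0$, $p$
has no complex zeros and decreases for $X<1$. At $X=V$ it is positive, by
(i). At $X=1$ it equals $-\epsilon L[\sqrt J]$, where
\[
J(W)=\frac{W(W-1)}{(W-V)^2}.
\]
This value is negative. For $V\le\frac12$ that follows from (i). For
$V>\frac12$, use Eq.~(\ref{slice}) with $\sqrt{J(W_1)}>0.53$,
$J(W_2)<2$, and $J(W_3)\ge\min[1,J(W_2)]$.

There is thus exactly one zero, $V<X_0<1$, which is the front wave of
Ref.~\cite{rf}. Setting $Z=1/(X_0|p_X(X_0)|)$, we find from
Eq.~(\ref{disp}) that
\begin{equation}
{\rm Im}\,\omega=-\frac12\epsilon X_0Z\,|k|\,(A+\eta k^2).
\label{growth}
\end{equation}
Long waves grow when $A<0$. Cauchy's theorem applied to $1/(Xp)$ also yields
the sum rule
\begin{equation}
\frac1{p_0}=Z+\frac1\pi\int_1^\infty\frac{dX}{X}\frac{N}{|p|^2}.
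\label{sum}
\end{equation}

We can now compute ${\cal F}$. A mode of the disorder drives the front at
$\omega=-vq$, so that $X=V/\sin^2\theta$, and
$f=-\gamma/(P-i\eta\omega k^2)$. The mean of the right side of
Eq.~(\ref{model}) is
$\Gamma_0[1+\langle f\partial_x\gamma\rangle+\eta'\langle f_{zt}^2\rangle]$.
The mean of the left side follows from Eq.~(\ref{mean}), in which
${\cal E}[\beta\kappa]=v\omega|k|(p/\epsilon)_V$. Per unit variance, the
mode therefore contributes to $\tilde\Gamma/\Gamma_0-1$ the amount
\begin{equation}
\frac{(s/v)\,[N+V\epsilon N_V+(\epsilon+jV)\delta]-\frac12N^2}
{|p-i\delta|^2},\qquad \delta=\epsilon\eta sk^2 ,
\label{mode}
\end{equation}
with $N=0$ for $X<1$. Just above threshold $N_V=0$. Thus for $j=1$ the
viscous loss $\delta$ and the Rayleigh radiation $N$ enter the bracket with
the same weight, as anticipated.

As $\eta_0\to0$, the term in $\delta$ becomes a Lorentzian concentrated at
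$X_0$. Because the zero is simple and $|p|$ is bounded below away from it,
the limit commutes with $d/dv$. Using
$\frac2\pi|d\theta|=v\,dX/(\pi sX)$, we obtain
\begin{equation}
{\cal F}=(\epsilon+jV)Z\rho(V/X_0)+\frac1\pi\int_1^\infty\frac{dX}{X}\,
\rho(V/X)\,S\left(\frac1N+U-\frac{v}{2s}\right),
\label{general}
\end{equation}
where $S=N^2/|p|^2$ and $U=V\epsilon N_V/N^2$. For isotropic disorder the
sum rule reduces this to
\begin{equation}
{\cal F}=\frac1{p_0}+(j-1)VZ+\frac1\pi\int_1^\infty\frac{dX}{X}\,
S\left(U-\frac{v}{2s}\right).
\label{iso}
\end{equation}
Neither the correlation length nor the shape of the correlations appears.

The two ends of the velocity range are simple. At $v=0$ we have $p_0=1$,
so Eq.~(\ref{sum}) gives ${\cal F}(0)=\rho(0)$. Only the term $v/2s$ is odd
in $v$. Hence $d{\cal F}/dv\to-\frac{\rho(0)}{2\pi}\int_1^\infty
SX^{-3/2}dX$, which is the low-velocity formula of Ref.~\cite{rf}.

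As $v\to1$, we have $N\to2\zeta$, $S\to1$ and $U\to0$, and the integral in
Eq.~(\ref{general}) vanishes. Near $X=V=1$, the function
$(p-2\sqrt{1-X})/\epsilon$ is smooth, and at that point it is at most $-1$
by (i). So $Z$ is smooth in $\epsilon$ and is $O(\epsilon)$, giving
${\cal F}(1)=0$. Just above $X=1$ we have $N=2\zeta$, $U=0$ and
$S_V=O[\epsilon\zeta^2/(\zeta^2+\epsilon^2)^2]$, so that
$\int dX|S_V|/\zeta$ stays bounded. Away from $X=1$, the quantities
$N_V/\zeta$, $M_V$ and $\zeta U_V$ are bounded because $W-V>1/11$ in $L$.
The only unbounded part of $d{\cal F}/dV$ then comes from differentiating
$v/2s$:
\[
-\frac{1}{4\pi v}\int_1^\infty\frac{\rho S\,dX}{(X-V)^{3/2}}
=-\frac{\rho(1)+o(1)}{2\pi\sqrt\epsilon}.
\]
This establishes Eq.~(\ref{ends}).

At intermediate velocities there are terms of both signs, and we must bound
them. Take $j=1$, and put $D=1/(2\pi\sqrt{V\epsilon})\ge1/\pi$ and
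$X=1+\epsilon u$. Differentiating Eq.~(\ref{iso}) gives
\begin{equation}
-\frac{d{\cal F}}{dV}=T_1-T_2+D\varphi ,
\label{three}
\end{equation}
where
\[
T_1=\frac{L[J]}{p_0^2},\qquad
T_2=\frac1\pi\int_1^\infty\frac{dX}{X}SU_V,
\]
\[
\varphi=\int_0^\infty du\left[\frac{S}{2(1+u)^{3/2}}
+\frac{V\epsilon S_V}{X\sqrt{1+u}}\left(1-\frac{2sU}{v}\right)\right].
\]
Equation (\ref{main}) is the statement that the right side of
Eq.~(\ref{three}) is at least $0.05D$.

Consider $\varphi$ first. By Eq.~(\ref{basic}), $S\ge u/(u+\chi)$, so its
first term is at least
\[
\varphi_0=1-\frac{\chi}{1-\chi}
\left[\frac{{\rm artanh}\sqrt{1-\chi}}{\sqrt{1-\chi}}-1\right].
\]
For the second term, note that $rW+\tau V=1$ and
$r(X-W)+\tau(X-V)=\zeta^2$. Applying the inequality of arithmetic and
geometric means to each identity gives $4vs\,r\tau h\le\zeta^2$. Since
$\epsilon N_V=L[r\tau h]$ and $N\ge\zeta$, Eq.~(\ref{slice}) shows that
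$1-2sU/v$ lies in $[0,\frac32]$. It equals 1 for $X\le B$.

We therefore need only a lower bound on $S_V$. With $m=L[r^2\bar h]$ we
have $\epsilon M_V=-M-m$, and so
$\epsilon S_V=2N(N_2M^2+NMm)/|p|^4$. Optimizing over $M$ in two ways gives
\[
-\epsilon S_V\le\min\left(\frac{3\sqrt3}{8}\frac{|m|}{N},\;
\frac{m^2}{2NN_2}\right).
\]
In terms of $Y=s^2/(W-V)$, we have
$r^2\bar h=\epsilon^2s^{-3}Y\sqrt{(1-Y)(s^2+VY)}$ for $0<Y<1$. This is
log-concave in $Y$, so (ii) gives
$|m|\le\frac{2}{3\sqrt3}\sqrt{\epsilon X}\,(1+u)^{-3/2}$.

We use the first bound on $S_V$ for $X\le B$, where $N=2\zeta$, and the
second for $X>B$. With $u_0=1/(11\epsilon)$, the result is
$\varphi\ge\varphi_0-\varphi_1-\varphi_2$, where
\[
\varphi_1=\frac V8\int_0^{u_0}\frac{du}{\sqrt u(1+u)^2}
=\frac V8\left[\arctan\sqrt{u_0}+\frac{\sqrt{u_0}}{1+u_0}\right],
\]
\[
\varphi_2=\frac{V}{9n^2}\int_{u_0}^\infty\frac{du}{u(1+u)^3}
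=\frac{V}{9n^2}\left[\ln(1+11\epsilon)-r_0-\frac{r_0^2}{2}\right].
\]
Now $n$, $\varphi_0$ and $\varphi_1$ increase with $V$, while
$\varphi_2/V$ decreases. Evaluating at the ends of four intervals gives
\[
\begin{array}{c|cccc}
V & n^2\ge & \varphi_0\ge & \varphi_1\le & \varphi_2\le\\ \hline
0\hbox{ to }0.5 & 1.086 & 0.666 & 0.048 & 0.059\\
0.5\hbox{ to }0.7 & 1.245 & 0.778 & 0.082 & 0.042\\
0.7\hbox{ to }0.9 & 1.436 & 0.826 & 0.142 & 0.028\\
0.9\hbox{ to }1 & 2.110 & 0.879 & 0.197 & 0.005
\end{array}
\]
Thus $\varphi\ge0.55$ for $V\le\frac12$, and $\varphi\ge0.65$ for
$V\ge\frac12$.

We turn to $T_1$ and $T_2$. Rule (i) gives $1\le p_0\le1+V$. Dropping the
negative term $-2V\epsilon N_V^2/N^3$ from $U_V$ gives $T_2\le L[HI]$,
where
\[
H=(Vr\tau)_V=\frac{\tau(1-2V\tau)}{W-V},\qquad
I=\frac1\pi\int_W^\infty\frac{h\,dX}{X|p|^2}
\le\frac{1}{n^2}\frac{\sqrt W}{\sqrt W+\sqrt{W-1}} .
\]
In particular $I(W_1)\le0.776/n^2$ and $I(W_2)\le0.577/n^2$. Moreover
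$I/\sqrt W$ decreases with $W$.

For $V\le\frac12$, $J$ increases, so that
\[
T_1\ge\frac{J(B)}{(1+V)^2}=\frac{12}{(12+V-11V^2)^2}\ge0.083 .
\]
The factor $(1-2V\tau)/\epsilon$ is monotonic in $V$ at fixed $\tau$, so
$0\le H\le\tau r\max(1,2r)\le8/27$. Further, $H\sqrt W$ is $(W-1)/W^{3/2}$
times a decreasing function, and $(W-1)/W^{3/2}$ rises by less than 9\%
beyond $W=2$. Hence $(HI)(W_3)\le1.09\,(HI)(W_2)$, and
\[
T_2\le\frac{8}{27}\,\frac{0.776+0.09\times0.577}{1.086}<0.226 .
\]
The right side of Eq.~(\ref{three}) thus exceeds $0.55D-0.143>0.1D$.

For $V\ge\frac12$, put $\sigma=2V-1$, so that
$D=1/(\pi\sqrt{1-\sigma^2})$. For $W\ge2B$, the variable $\mu=1/(W-V)$ is
at most $11/13$. Completing squares, we find there
\[
J-1=\sigma\mu-\frac{1-\sigma^2}{4}\mu^2
\le\sigma^2\left(1+\frac{\mu^2}{4}\right)\le1.18\,\sigma^2,
\]
\[
-H=\tau\left(\sigma\mu-\frac{1-\sigma^2}{2}\mu^2\right)
\le\sigma^2\,\frac{1+\mu^2}{2}\le0.86\,\sigma^2 .
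\]

If $W_1$ lies beyond the maximum of $J$, the combination in
Eq.~(\ref{slice}) is at least 1. Otherwise it is at least
$J(B)-1.18\sigma^2$, with $J(B)=48/(13-11\sigma)^2$. Both bounds are at
least $(1+\sigma^2)(1+V)^2/8$. For the second, keeping five terms of the
positive Taylor series of $J(B)$ leaves an excess of at least
$\sigma(0.29-0.89\sigma+0.5\sigma^2+0.69\sigma^3)$. The cubic factor is
convex, and its tangent at $\sigma=0.45$ is positive on $[0,1]$. Therefore
$T_1\ge(1+\sigma^2)/8$.

To bound $T_2$, observe that $H\le1/[8V(B-V)]$. Consequently
$(HI)(W_1)\le0.097/[V(B-V)n^2]\le0.28$. Since
$n(B-V)=\frac2{11}+(2-\sqrt B)\epsilon$, the last step follows from
\[
0.0015-0.033\epsilon+0.565\epsilon^2-0.913\epsilon^3>0 .
\]
For $\epsilon\le0.3$, replacing the last two terms by $0.29\epsilon^2$
gives a quadratic with negative discriminant. For $0.3\le\epsilon\le0.5$,
those two terms exceed $0.05\epsilon$.

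Next, $H\sqrt W=(V-\sigma W)\sqrt W(W-1)/(W-V)^3$ decreases for $W\ge2$ as
long as it is positive. So if $H(W_3)>0$, the last two terms of
Eq.~(\ref{slice}) have a nonpositive sum. If not, their sum is at most
$-(HI)(W_2)\le\sigma^2/(2n^2)$. Altogether,
\[
-\frac{d{\cal F}}{dV}-0.05D\ge
-0.155+\frac{\sigma^2}{8}-\frac{\sigma^2}{2n^2}
+\frac{0.1909}{\sqrt{1-\sigma^2}} .
\]
For $\sigma\le0.4$ the right side exceeds $0.035-0.182\sigma^2>0$. For
$\sigma\ge0.4$, where $n^2\ge1.436$, it exceeds
\[
-0.379+0.224(1-\sigma^2)+\frac{0.1909}{\sqrt{1-\sigma^2}}
\ge-0.379+3\left(\frac{0.224\times0.1909^2}{4}\right)^{1/3}>0 .
\]
This completes the proof of Eq.~(\ref{main}).

To extend the bound to all $j\le1$ when $V\le0.16$, it suffices by
Eq.~(\ref{iso}) to show that $VZ$ increases. Put $w=\sqrt{1-X}$, so that
$p=2w-L[r\bar h]$. For $w\le\frac12$, both $r\bar h$ and $r\tau\bar h$
increase with $W$. Rule (i) then gives
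$0.942\sqrt{w^2+1/11}\le L[r\bar h]\le\epsilon$ and $0\le p_V\le1$. The
zero therefore lies in $0.16<w<0.5$.

Write $p_w=2(1-\varsigma)$ with $\varsigma=\frac w2L[rW/\bar h]$, so that
$Z=w/[(1-w^2)(1-\varsigma)]$. Applying (i) to decreasing functions gives
\[
0\le\varsigma\le\bar\varsigma\equiv\frac{w}{2\sqrt{w^2+1/11}},\qquad
\varsigma_w\le\frac{\varsigma}{w},\qquad
\epsilon\varsigma_V\ge-\varsigma .
\]
Along the zero, $dw/dV=-p_V/p_w$, and it follows that
\[
-\frac{d\ln Z}{dV}\le\frac{1}{2w(1-\bar\varsigma)^2}
+\frac{w}{(1-w^2)(1-\bar\varsigma)}
+\frac{\bar\varsigma}{0.84(1-\bar\varsigma)} .
\]
The first term decreases with $w$ and the other two increase. On
$[0.16,0.2]$, $[0.2,0.3]$ and $[0.3,0.5]$, the sum is thus at most
$5.34+0.75$, $4.78+1.16$ and $3.98+2.06$ respectively. Each is less than
$6.25\le1/V$, as required.

We now consider what these results imply. For isotropic disorder and $j=1$,
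the effective toughness falls steadily from
$\Gamma_0(1+\langle\gamma^2\rangle)$ to $\Gamma_0$. By Eq.~(\ref{growth}),
sufficiently long front waves grow at every velocity. Weak isotropic
disorder then provides no stable velocity to which a slow crack could jump.
A stable branch would have to come from other physics, such as a bare
toughness that increases with speed.

Anisotropy can open a stable window. By Eq.~(\ref{ends}),
$\int_0^cA\,dv=-\langle\gamma^2\rangle\rho(0)$, so a medium with
$\rho(0)=0$ and $\rho(1)>0$ must have $A>0$ somewhere. This is compatible
with the change of sign reported in Ref.~\cite{rf}. But whenever
$\rho(1)>0$, any such window closes {\it before} the Rayleigh speed is
reached, for every $j$. The growth rate in this last regime is small,
vanishing as $(c-v)^{3/2}$.

We have shown that the disorder-driven instability of a planar tensile
crack extends well beyond slow cracks. Its persistence over the whole range
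of velocities has been proved for $j=1$. For $j<1$, including constant
viscosity, we have proved it for $v\le0.4c$ and near $c$. In between,
Eq.~(\ref{iso}) gives the answer explicitly, but we have not bounded its
slope. That question, and the nonlinear state reached by the growing waves,
remain open.

\end{document}
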